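\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Lang}{\mathcal L}
\newcommand{\opr}{\text{\textup{\texttt{(}}}}
\newcommand{\clr}{\text{\textup{\texttt{)}}}}
\newcommand{\ops}{\text{\textup{\texttt{[}}}}
\newcommand{\cls}{\text{\textup{\texttt{]}}}}

\title{A Short Proof that CFL Reachability\\ Has Subcubic Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chistikov, Majumdar, and Schepper proved that every instance of context-free
language (CFL) reachability on $n$ vertices has a certificate of size $O(n^2)$.
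A positive answer can be checked in time $O(n^2)$, and a negative one in matrix
multiplication time or in randomized time $O(n^2)$.

We give a short proof of this theorem, with the same bounds. Add edges labelled
by nonterminals to the graph until no production gives a new one. The list of
additions certifies a positive answer. The number of ways to obtain each edge in
one step certifies a negative answer: these counts satisfy one matrix equation
per nonterminal, and their own support is the required invariant. The argument
works for any grammar as given, without a normal form, a reduction to Dyck
languages, or parse trees.
\end{abstract}

\section{Introduction}
\label{s:intro}

Many questions about recursive programs and graph databases amount to finding a
walk whose label is generated by a grammar~\cite{Yannakakis,RHS,MelskiReps}.
Fix a context-free language~$\Lang$. The input to \emph{$\Lang$-reachability}
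is an edge-labelled directed graph on $n$ vertices with a source $s$ and a
target~$t$. The task is to decide whether some walk from $s$ to $t$ spells a
word of~$\Lang$. The classical algorithm takes time $O(n^3)$, and the known
improvements save only polylogarithmic factors~\cite{Chaudhuri,Majumdar}.

An answer can nevertheless be checked much faster, given a suitable hint.
Chistikov, Majumdar, and Schepper~\cite{CMS} established that there are
\textbf{quadratic certificates with subcubic checkers for both answers}:
\begin{itemize}
\item
Yes-instances have certificates of $O(n^2)$ machine words that can be checked
deterministically in time $O(n^2)$.
\item
No-instances have certificates of $O(n^2)$ machine words that can be checked
deterministically in time $O(n^\omega)$, where $\omega<3$ is the exponent of
matrix multiplication. They can also be checked in randomized time $O(n^2)$
with one-sided error.
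\end{itemize}
Their proof passes to the Dyck-2 language and then makes two separate
constructions. For yes-instances it builds a product grammar, prunes its
productions by surgery on parse trees, removes useless nonterminals, and shows
that the result is acyclic. For no-instances it uses six matrices, an invariant
and five auxiliary products, subject to ten conditions.

We obtain \textbf{both certificates from one sequence of edge additions}.
Whenever a walk spells the right-hand side of a production, we may join its ends
by an edge labelled with the left-hand side. Two observations then do the work.
\begin{itemize}
\item
Take a \emph{longest} sequence of such additions, with no edge added twice. It
is short because there are few possible edges, acyclic because it is a sequence,
and ends in a closed graph because it is longest. Nothing needs to be
compressed or pruned.
\item
In the final graph, count the ways to obtain each edge in one step. The added
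edges are \emph{exactly} those with a positive count. So the counts alone
describe the invariant, and one identity verifies them. No auxiliary products
or matrix inequalities are needed.
\end{itemize}
The complete proof consists of Lemma~\ref{l:shortcut} and
Theorems~\ref{th:yes} and~\ref{th:no}. The only result it takes from elsewhere
is fast matrix multiplication.

\paragraph*{Related work.}

The closest work is~\cite{CMS}, which to our knowledge contains the only earlier
proof of the theorem. We retain its plan of certifying reachability by a
compressed derivation, and non-reachability by an invariant checked through
matrix products and Freivalds' test~\cite{Freivalds}. That paper also remarks
that its constructions can be adapted to other grammars. Our contribution is
the simpler form of the certificates and of their correctness proof.

The individual ingredients are familiar. Adding nonterminal edges is the
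standard saturation algorithm~\cite{Yannakakis,MelskiReps}.
Lemma~\ref{l:shortcut} is its correctness argument, phrased in terms of
sentential forms as in Book and Otto~\cite{BookOtto} and Esparza, Rossmanith,
and Schwoon~\cite{ERS}. Ordered lists of inferences are used to certify Datalog
results, for example by Tantow et al.~\cite{Tantow}. Reading a grammar as a
system of equations is classical~\cite{ChomskyS}, and matrix versions are used
to evaluate path queries~\cite{AzimovG,Susanina}. Derivation counts appear in
view maintenance~\cite{GMS}, and the invariants that our counts describe are
the supported models of logic programming~\cite{ABW}.

\section{Context-free reachability and shortcuts}
\label{s:pre}

Fix any context-free grammar for $\Lang$, with nonterminals $N$, terminals
$\Sigma$, productions $P$, and axiom~$S$. Empty and unit productions are
allowed. Let $k$ be the maximum length of a right-hand side. Constants in
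$O(\cdot)$ may depend on the grammar.

Let $V=\{1,\dots,n\}$. A \emph{graph} is a set of edges $(u,Y,v)$ with
$u,v\in V$ and $Y\in\Sigma\cup N$. Walks may repeat edges, and each vertex has an
empty walk labelled~$\eps$. An \emph{instance} consists of a graph $G$ with
terminal labels only and two vertices $s,t$. Its \emph{goal edge} is
$g=(s,S,t)$. Note that $g\notin G$.

Call a graph \emph{positive} if it has a walk from $s$ to $t$ whose label
$\beta\in(\Sigma\cup N)^*$ satisfies $S\Rightarrow^*\beta$. Thus $G$ is positive
exactly when we have a yes-instance. Any graph containing $g$ is positive, and
adding edges to a positive graph keeps it positive.

\begin{definition}
A \emph{shortcut} in a graph $H$ is a production $X\to\alpha$ together with a
walk in $H$ labelled~$\alpha$. If the walk leads from $u$ to $v$, the shortcut
\emph{yields} the edge $(u,X,v)$. The graph $H$ is \emph{closed} if it contains
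every edge that its shortcuts yield.
\end{definition}

\begin{lemma}
\label{l:shortcut}
For every graph $H$:
\begin{itemize}
\item[(a)]
If a shortcut in $H$ yields $e$ and $H\cup\{e\}$ is positive, then $H$ is positive.
\item[(b)]
If $H$ is closed and positive, then $g\in H$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In a walk showing that $H\cup\{e\}$ is positive, replace each use of $e$ by
the walk of the shortcut. The new walk lies in~$H$. Its label arises from the
old one by applications of the shortcut's production, so it is still derivable
from~$S$.

(b) Take a shortest derivation $S\Rightarrow^*\beta$ such that $\beta$ labels a
walk from $s$ to $t$ in~$H$. Suppose it has a last step,
$\gamma X\delta\Rightarrow\gamma\alpha\delta$. The part of the walk that spells
$\alpha$ forms a shortcut with $X\to\alpha$. Replacing that part by the yielded
edge, which is in $H$, gives a walk labelled $\gamma X\delta$ and contradicts
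minimality. Hence $\beta=S$, and the walk is the edge~$g$.
\end{proof}

\section{Certifying reachability and non-reachability}
\label{s:cert}

We work on a RAM with words of $O(\log n)$ bits. As in~\cite{CMS}, we write
$O(n^\omega)$ for the time needed to multiply two $n\times n$ matrices of
$O(\log n)$-bit integers. This is truly subcubic~\cite{Strassen}. A graph is
stored as a table of $O(n^2)$ bits, with one bit for each possible edge.

\subsection{Certificates for yes-instances: logs}
\label{s:yes}

\begin{definition}
A \emph{log} is a sequence $\sigma_1,\dots,\sigma_m$ with $m\ge0$ such that,
starting from $G_0=G$, each $\sigma_i$ is a shortcut in $G_{i-1}$ that yields an
edge $e_i\notin G_{i-1}$, and $G_i=G_{i-1}\cup\{e_i\}$. Its \emph{final graph}
is~$G_m$.
\end{definition}

The edges $e_i$ are distinct, so $m\le|N|n^2$. A shortcut is specified by a
production and at most $k+1$ vertices. Hence a log occupies $O(n^2)$ words, or
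$O(n^2\log n)$ bits. Since lengths are bounded, there is a longest log.
\emph{Its final graph is closed}, because otherwise the log could be extended.

\begin{theorem}
\label{th:yes}
Logs certify reachability:
\begin{itemize}
\item
The yes-instances are exactly those that have a log whose final graph
contains~$g$.
\item
Whether a given sequence is such a log can be decided deterministically in time
$O(n^2)$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Soundness.}
If $g\in G_m$, then $G_m$ is positive. By Lemma~\ref{l:shortcut}(a), so are
$G_{m-1},\dots,G_0=G$.

\smallskip\noindent\emph{Completeness.}
If $G$ is positive, the final graph of a longest log is closed and positive. By
Lemma~\ref{l:shortcut}(b), it contains~$g$.

\smallskip\noindent\emph{Verification algorithm.}
Replay the sequence on the table of~$G$. At each step, check that the at most
$k$ edges of the walk are present and that the yielded edge is absent, then
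insert that edge. Reject as soon as a check fails. At most $|N|n^2$ steps can
succeed, and each takes constant time. At the end, look up~$g$.
\end{proof}

\subsection{Certificates for no-instances: tallies}
\label{s:no}

\begin{definition}
For a table $C\colon V\times N\times V\to\{0,1,2,\dots\}$, put
\[
G_C \;=\; G\cup\{\,e : C(e)>0\,\}.
\]
The table $C$ is a \emph{tally} if, for every $e\in V\times N\times V$, the entry
$C(e)$ equals the number of shortcuts in $G_C$ that yield~$e$.
\end{definition}

A walk is determined by its label and its vertices, so the entries of a tally
are at most $|P|n^k$. Hence a tally also occupies $O(n^2)$ words, or
$O(n^2\log n)$ bits. Our checkers reject any table with a larger entry.

\begin{theorem}
\label{th:no}
Tallies certify non-reachability:
\begin{itemize}
\item
The no-instances are exactly those that have a tally $C$ with $C(g)=0$.
\item
Whether a given table is such a tally can be decided deterministically in time
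$O(n^\omega)$.
\item
A randomized algorithm running in time $O(n^2)$ always accepts such a tally, and
rejects any other table with probability at least~$1/2$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Soundness.}
Let $C$ be a tally with $C(g)=0$. An edge yielded by a shortcut in $G_C$ has a
positive count, so $G_C$ is closed. As $g\notin G_C$,
Lemma~\ref{l:shortcut}(b) shows that $G_C$ is not positive. Neither is its
subgraph~$G$.

\smallskip\noindent\emph{Completeness.}
Let $H$ be the final graph of a longest log, and let $C(e)$ be the number of
shortcuts in $H$ that yield~$e$. Every edge of $H\setminus G$ has a positive
count, since the shortcut that added it is still a shortcut in~$H$. Every edge
with a positive count is in $H$, since $H$ is closed. So $G_C=H$, and $C$ is a
tally. For a no-instance, Theorem~\ref{th:yes} gives $g\notin H$, so $C(g)=0$.

\smallskip\noindent\emph{Deterministic algorithm.}
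Let $C_X$ be the $n\times n$ matrix with entries $C(u,X,v)$. Let $M_Y$ be the
$0$--$1$ adjacency matrix of the edges of $G_C$ labelled~$Y$. The integer matrix
$M_{Y_1}\cdots M_{Y_\ell}$, which is the identity if $\ell=0$, counts the walks
labelled $Y_1\cdots Y_\ell$ between each pair of vertices. So $C$ is a tally if
and only if
\begin{equation}
\label{eq:tally}
C_X \;=\; \sum_{(X\to Y_1\cdots Y_\ell)\in P} M_{Y_1}\cdots M_{Y_\ell}
\qquad\text{for all } X\in N.
\end{equation}
Check that $C(g)=0$ and evaluate~\eqref{eq:tally}. This takes $O(1)$
multiplications of matrices with $O(\log n)$-bit entries.

\smallskip\noindent\emph{Randomized algorithm.}
Check that $C(g)=0$ and, following Freivalds~\cite{Freivalds}, apply both sides
of~\eqref{eq:tally} to one uniformly random vector $z\in\{0,1\}^n$. Accept if the
results agree for every~$X$. Multiplying from right to left, this takes $O(1)$
matrix--vector products on $O(\log n)$-bit integers, and hence time $O(n^2)$.
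A tally with $C(g)=0$ always passes. If the two sides of some equation differ in
column $v$, then two vectors that differ only in coordinate $v$ cannot both
pass. So at most half of all vectors pass.
\end{proof}

\begin{remark}
\label{r:dyck}
Take the Dyck-2 grammar
$S\to\eps\mid SS\mid\opr S\clr\mid\ops S\cls$. The whole certificate for a
no-instance is then one nonnegative integer matrix $C$ with $C_{s,t}=0$ and
\[
C \;=\; I+M^2+M_{\opr}\,M\,M_{\clr}+M_{\ops}\,M\,M_{\cls},
\]
where $M$ has a $1$ wherever $C$ is nonzero and a $0$ elsewhere.
\end{remark}

\section{Complexity consequences}
\label{s:complexity}

Write $\mathsf{coMATIME}_1(T)$ for the class of problems whose no-instances have
certificates checkable in randomized time $O(T)$, in the following sense. Each
no-instance has a certificate that is always accepted. On a yes-instance, every
certificate is rejected with probability at least~$1/2$.
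Theorems~\ref{th:yes} and~\ref{th:no} give the summary form of the result
of~\cite{CMS}.

\begin{theorem}
\label{th:main}
For every fixed context-free language $\Lang$, the $\Lang$-reachability problem
belongs to
\[
\mathsf{NTIME}(n^2)\;\cap\;\mathsf{coNTIME}(n^\omega)\;\cap\;
\mathsf{coMATIME}_1(n^2).
\]
\end{theorem}

Here $n$ is the number of vertices, however dense the graph. As in~\cite{CMS},
the statement ignores the polylogarithmic overhead of the Turing model, where
the look-ups of the log checker can be batched by sorting.

The consequences that~\cite{CMS} draws from this membership are unaffected by
the change of proof. One of them is a barrier to reductions from satisfiability,
which assumes the nondeterministic strong exponential time
hypothesis~\cite{Carmosino}. That hypothesis implies the exponential time
hypothesis, whose refutation has recently been reported (see~\cite{BM}).
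Theorem~\ref{th:main} itself is unconditional.

\section{Discussion: Relation to walk schemes and separators}
\label{s:discussion}

Nothing in this section is needed for Theorem~\ref{th:main}. It compares our
certificates with those of~\cite{CMS}.

\paragraph*{Recovering the original certificates.}
Use the grammar of Remark~\ref{r:dyck}. Given a log that adds $g$, regard each
added edge as a nonterminal and its shortcut as its only production. Productions
refer only to earlier nonterminals, so the result is an acyclic grammar
generating one walk. This is a \emph{walk scheme} in the sense of~\cite{CMS}.
Conversely, sorting a walk scheme topologically gives a log that adds~$g$.

Given a tally with $C(g)=0$, the matrix $M$ and the five products
\[
M^2,\quad M_{\opr}M,\quad M_{\ops}M,\quad
M_{\opr}MM_{\clr},\quad M_{\ops}MM_{\cls}
\]
form a \emph{separator} in the sense of~\cite{CMS}. Conversely, the first matrix
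of a separator describes a closed graph that contains $G$ but not $g$, so
Lemma~\ref{l:shortcut}(b) applies. Both characterizations in~\cite{CMS}
therefore follow from ours.

\paragraph*{Shortest walks.}
It is also noted in~\cite{CMS} that a shortest witnessing walk is compressible.
A log can be chosen to encode one. For each edge $(u,X,v)$, consider the pairs
consisting of a walk in $G$ from $u$ to $v$ and a derivation of its label
from~$X$. If there are any, choose one that lexicographically minimizes the
\emph{cost} (length of the walk, length of the derivation). The first production
splits the walk into pieces, one for each symbol of its right-hand side. A piece
belonging to a nonterminal is no longer than the walk and has a shorter
derivation, so its edge has smaller cost. Listing the edges by increasing cost,
each with this splitting as its shortcut, thus gives a log. By induction, each
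edge expands to a walk no longer than the one chosen for it. In particular, $g$
expands to a shortest witness.

\paragraph*{Sparse instances.}
Omitting the auxiliary products can make a certificate asymptotically smaller.
Suppose that a longest log adds $K$ edges. The tally constructed above has
exactly $K$ nonzero entries. If these entries are given as a sorted list and $G$
as a list of edges, the randomized checker runs in time $O(n+|G|+K)$, because
each matrix--vector product does.

Separators admit no such bound on their nonzero entries. Take the edges
$(u_i,\opr,x)$, $(x,\ops,y)$, and $(y,\cls,v_j)$ for $1\le i,j\le r$, with $s=u_1$
and $t=v_1$. This is a no-instance in which $n$, $|G|$, and $K$ are all
$\Theta(r)$. Yet in every separator, the product $M_{\opr}M$ is nonzero at all
$r^2$ positions $(u_i,v_j)$.

\end{document}
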